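# Optimal collaborative learning with private data quality, without transfers or verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capitaine et al. (NeurIPS 2024) showed that a coalition of $J$ learners with privately known data quality can unravel. By verifying every agent's data, they made the grand coalition a Nash equilibrium with high probability. We give a deterministic mechanism for their model that uses neither transfers nor verification. Truthful participation is a strong equilibrium at every type profile, and its outcome is in the core. Under a weaker hypothesis than theirs, staying out is dominated. Under their spacing condition on types, the welfare gap to the first best falls from order $J$ to $O(J^{(1+\gamma)/(1+2\gamma)})$, where $\gamma$ is the learning exponent. For i.i.d. types we determine the optimal loss over all mechanisms, including its leading constant, and show that verification cannot improve its order. We also give conditions under which it can and cannot be attained in dominant strategies.

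## 1. Setting and previous results

### The model

We use the model of Capitaine et al. [1]. Each of $J\ge2$ agents has a private type $\theta_j\in[\underline\theta,\bar\theta]$, the bias of her data. Suppose she draws $n_j$ samples and receives a model trained on $N$ samples of average type $\vartheta$. Her utility is

$$-a\left[R^*+2\left(\alpha(1+N)^{-\gamma}+\beta+\vartheta\right)\right]-cn_j ,$$

where $a,c,\alpha,\gamma>0$. As in [1], sample sizes are real numbers, members deliver the samples requested of them, and $2a\alpha\gamma>c$.

We rescale by setting

$$t_j=\frac{2a}{c}(\theta_j-\underline\theta)\in[0,\Delta],\qquad \Delta=\frac{2a}{c}(\bar\theta-\underline\theta)>0,\qquad f(N)=\frac{2a\alpha}{c}(1+N)^{-\gamma}.$$

The sorted types are $t_{(1)}\le\dots\le t_{(J)}$.

An *outcome* consists of draws $n\in\mathbb R_+^J$ and, for each agent $j$, a nonzero training vector $0\le m^j\le n$. Her model uses $m^j_k$ samples of agent $k$. With $|m|=\sum_km_k$, her utility is a constant minus $c\ell_j$, where her *loss* is

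$$\ell_j=n_j+Q(m^j),\qquad Q(m)=f(|m|)+\frac{\langle m,t\rangle}{|m|}.$$

Samples may be discarded, as they are in the mechanism of [1]. Allowing different agents to receive different models strengthens our lower bounds. Among our positive results, only Theorem 4(a) does this in equilibrium.

Put

$$\nu=\left(\frac{2a\alpha\gamma}{c}\right)^{1/(1+\gamma)}>1,\qquad \mu=\frac{\gamma}{1+\gamma},\qquad \rho=\frac{\mu}{1+\mu}=\frac{\gamma}{1+2\gamma}.$$

For $p\in[0,1]$, calculus gives

$$h(p):=\inf_{N>0}\{pN+f(N)\}=\frac{\nu}{\mu}p^\mu-p. \tag{1}$$

For $p>0$ the minimiser is $N=h'(p)=\nu p^{\mu-1}-1>0$. The function $h$ is strictly increasing and strictly concave, with $h(0)=0$.

An agent who stays out trains on $n_0=h'(1)=\nu-1$ of her own samples. Her loss is $C+t_j$, where $C=h(1)$. Define $\Delta^*=2(h(1)-h(1/2))$. Strict concavity gives

$$n_0<\Delta^*<C.$$

A *mechanism* is a measurable, possibly randomised, map from action profiles to outcomes, in which every agent has the action of staying out. It has no other access to types. Verification is added in Theorem 3.

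Write $\bar\ell=J^{-1}\sum_j\ell_j$. The *first best* $\mathrm{FB}(t)$ of [1] is the least $\bar\ell$ achievable with known types and one shared model, subject to $\ell_j\le C+t_j$ for all $j$. The *welfare gap* of an outcome is $cJ(\bar\ell-\mathrm{FB}(t))$.

### The best previous results

The two main results of [1] are the following.

* **Unravelling** [1, Theorem 2]. If the simplified first-best rule of [1] is applied to declared types, the coalition in every pure Nash equilibrium is empty or consists of the worst agent.
* **Breaking unravelling** [1, Theorem 3]. Suppose types can be estimated from $q$ samples, where $0<q\le n_0-\Delta$. Then a mechanism that verifies every member makes the grand coalition a Nash equilibrium with probability $1-\delta$.

The second result requires $\Delta<n_0$ and has no welfare guarantee. In its grand coalition every agent draws at least $q$ samples, so

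$$\bar\ell\ge t_{(1)}+q. \tag{2}$$

Core stability and dominant-strategy implementation are listed as open problems in [1]. To our knowledge, its results remain the best for this model.

Other work on transfer-free data sharing treats effort and sampling costs [2, 3, 4]. Recent mechanisms for heterogeneous data quality use payments [5, 6], and [7] studies the core of a different data-exchange model. The closest economic analogue is due to Goldlücke and Tröger [8]. They assign one indivisible task among agents of private ability and approach the first best in large groups. In our problem, the number of contributors and the amount of work are also to be chosen, and agents can leave.

## 2. New results

### A stable mechanism without verification

For a nonempty set $A$ of agents, let

$$\Phi(A,t)=h(1/|A|)+\frac1{|A|}\sum_{k\in A}t_k,\qquad V(t)=\min_{A\neq\emptyset}\Phi(A,t).$$

**The equal-effort mechanism $\mathcal E$.**

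1. Each agent joins or stays out. A member may submit a report $r_j\in[0,\Delta]$. She also marks her data *use*, *skip* or *auto*.
2. The aggregator chooses a nonempty set of reporting members that minimises $\Phi(\cdot,r)$, with a fixed tie-breaking rule. If nobody reports, this set is empty. It then adds the members marked *use* and removes those marked *skip*. The result is the *pool* $A$.
3. If $s=|A|\ge1$, **every** member draws $b_s=h'(1/s)/s$ samples. One shared model is trained on the samples of $A$.
4. If $A=\emptyset$, each member draws $n_0+1$ samples and trains on $n_0$ of her own.

By (1), every member has the same loss $\Phi(A,t)$ in step 3. In step 4, member $j$ has loss $C+t_j+1$. Step 2 only requires sorting the reports and comparing prefixes.

The *truthful strategy* is to join, report $t_j$ and mark *auto*. It depends only on the agent's own type. Call such a strategy profile a *strong ex post equilibrium* if, at every $t$, no joint deviation by any group strictly benefits any of its members. It is then also a Bayes–Nash equilibrium for every prior.

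**Theorem 1.** For every $J\ge2$ and $t\in[0,\Delta]^J$, the mechanism $\mathcal E$ has the following properties.

**(a)** Truthful play is a strong ex post equilibrium. Every agent joins and has loss $V(t)\le C+t_{(1)}$.

**(b)** The truthful outcome is in the core: no group, using its own data and knowing all types, can make all its members strictly better off.

**(c)** If $\Delta<\Delta^*$, staying out is weakly dominated by joining with no report and the mark *use*. In every pure or mixed Nash equilibrium, either everybody joins almost surely or nobody does.

**(d)** Suppose $t_{(i+1)}-t_{(i)}\le K/J$ for all $i$, which is the spacing condition used for the welfare analysis in [1]. Then the truthful outcome has welfare gap $O(J^{1-\rho})$. Every pure Nash equilibrium in which everybody joins has welfare gap $O(J^{1-\mu/2})$. The implied constants do not depend on $J$ or $t$.

Parts (a) and (b) put no restriction on $\Delta$. Part (c) covers the whole range $\Delta<n_0$ of [1]. Keeping only the two actions named in (c) gives a game with the action space $\{0,1\}$ of [1, Theorem 3], in which the grand coalition is a dominant-strategy equilibrium with certainty.

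The proof of (d) also gives $\mathrm{FB}(t)=t_{(1)}+o(1)$. By (2), the mechanism of [1] therefore has welfare gap at least $cJ(q-o(1))$. For the classification exponent $\gamma=1/2$, the improvement is from order $J$ to $O(J^{3/4})$.

### The optimal welfare

For the remaining theorems, types are i.i.d. with distribution function $F$ on $[0,\Delta]$. We assume that $0$ is in the support of $F$; translating all types only translates all losses. Call $F$ *regular* if $F(x)\sim\lambda x$ as $x\downarrow0$ for some $\lambda>0$. Limits are taken as $J\to\infty$ with all other parameters fixed.

Let $\psi=h^{-1}$ on $[0,C]$, and $\psi=0$ on $(-\infty,0)$. This function is convex and nondecreasing, and

$$\psi(x)\sim(\mu x/\nu)^{1/\mu}=o(x)\qquad(x\downarrow0). \tag{3}$$

The map $v\mapsto\mathbb E\psi(v-t_1)$ is continuous and strictly increasing on $[0,C]$, and it vanishes at $0$. So for large $J$ there is a unique $v_J\in(0,C]$ with

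$$J\,\mathbb E\,\psi(v_J-t_1)=1, \tag{4}$$

and $v_J\to0$.

Let $\mathrm{OPT}_J$ be the infimum of $\mathbb E\bar\ell$ over all mechanisms and all their Bayes–Nash equilibria. These mechanisms may depend on $F$.

**Theorem 2.** For every such $F$, we have $\mathrm{OPT}_J\sim v_J$. More precisely:

**(a)** $\mathrm{OPT}_J\ge v_J\left(1-\frac12\sqrt{\psi(v_J)}\right)$.

**(b)** A randomised mechanism that uses one shared model and does not depend on $F$ attains $\mathbb E\bar\ell=(1+o(1))v_J$ in a truthful strong ex post equilibrium.

**(c)** The deterministic mechanism $\mathcal E$ attains $\mathbb EV\le(2+o(1))v_J$.

**(d)** If $F$ is regular, then $\mathbb EV\le1.044\,v_J$ for large $J$. The smallest possible expected welfare gap is

$$(1+o(1))\,cJv_J=(1+o(1))\;c\left(\frac{\nu}{\mu}\right)^{1-\rho}(\rho\lambda)^{-\rho}\,J^{\frac{1+\gamma}{1+2\gamma}} .$$

### Verification cannot improve the order

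A *mechanism with $q$-audits*, for $q>0$, is a multistage mechanism in which the aggregator may audit agents, adaptively and at random, under these rules.

* An audited agent must draw at least $q$ samples in total. They may be reused for training.
* An audit may reveal any information about her type, including its exact value. Before her first audit, her type affects play only through her actions.
* She may refuse her first audit and take her outside option. Any samples already drawn are then a sunk cost.

The verification mechanism of [1] is of this kind, since refusing its audit amounts to not joining.

**Theorem 3.** Every Bayes–Nash equilibrium of every mechanism with $q$-audits satisfies

$$\mathbb E\bar\ell\ \ge\ \frac{q}{q+C+\Delta}\;v_J\left(1-\tfrac12\sqrt{\psi(v_J)}\right).$$

For regular $F$ and fixed $q$, the expected welfare gap is therefore $\Omega(J^{1-\rho})$. In particular, for large $J$ the first best cannot be implemented even with perfect audits.

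### Dominant strategies

A strategy $\sigma_j$ is *dominant* if $\sigma_j(t_j)$ minimises agent $j$'s expected loss for every $t\in[0,\Delta]^J$ and all actions of the other agents.

**Theorem 4.**

**(a)** Let $F$ be regular and $\Delta<C$. For large $J$ there are mechanisms without verification in which joining and reporting truthfully is dominant and gives $\mathbb E\bar\ell=(1+o(1))v_J$. No agent's realised loss ever exceeds her outside loss, whatever the others do.

**(b)** Consider any mechanism without verification and any profile of dominant strategies. Each agent is indifferent among the actions prescribed to her different types. Moreover:

* if under this profile all agents always receive the same model, then $\mathbb E\bar\ell\ge\mathbb Et_1$;
* if $\Delta>C$, then $\mathbb E\bar\ell\ge(1-C/\Delta)\,\mathbb Et_1$.

Thus the personalised models and the indifference among reports used in (a) are both necessary. The threshold $C$ cannot be increased.

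Several ideas below have classical sources. Aligning objectives goes back to Groves [9], and using wasted effort in place of payments is the money burning of [10]. Egalitarian rules select core allocations in public-good problems [11]. The rigidity of dominant strategies under interdependent values appears in [12]. Making an agent's outcome independent of her report is the principle of impartial selection [13]. The proofs do not rely on results from these papers.

## 3. Two inequalities

**Lemma 5.** Every nonzero $m\in\mathbb R_+^J$ satisfies $\max_km_k+Q(m)\ge V(t)$.

*Proof.* Put $N=|m|$, $w=m/N$ and $M=\max_kw_k$. For $0\le y<M$, let $A_y=\{k:w_k>y\}$. Then

$$\int_0^M|A_y|\,dy=1,\qquad \int_0^M\sum_{k\in A_y}t_k\,dy=\langle w,t\rangle .$$

Consequently

$$\max_km_k+Q(m)=\int_0^M|A_y|\left[\frac N{|A_y|}+f(N)+\frac1{|A_y|}\sum_{k\in A_y}t_k\right]dy .$$

By (1), the bracket is at least $\Phi(A_y,t)\ge V(t)$. ∎

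**Lemma 6.** Let $v\in[0,C]$, $p_k=\psi(v-t_k)$ and $Z=\sum_kp_k$. Every outcome satisfies

$$\sum_jp_j\ell_j\ge v\min(1,Z).$$

*Proof.* Let $m$ minimise $Q$ among the training vectors $m^1,\dots,m^J$, and put $N=|m|$. Since $m\le n$,

$$\sum_jp_j\ell_j\ge\langle p,m\rangle+ZQ(m)\ge\min(1,Z)\,\big(\langle p,m\rangle+Q(m)\big).$$

Also,

$$\langle p,m\rangle+Q(m)=\sum_k\frac{m_k}{N}\big(p_kN+f(N)+t_k\big)\ge\min_k\big(h(p_k)+t_k\big)\ge v,$$

because $h(p_k)=(v-t_k)_+$. ∎

## 4. Proof of Theorem 1

Write $\Phi(A)=\Phi(A,t)$, and note that $\Phi(\{j\})=C+t_j$.

**(a)** Truthful play gives everybody loss $V(t)\le\min_j\Phi(\{j\})$. Under any action profile, the loss of agent $j$ is either $\Phi(A)$ for some nonempty $A$, or at least $\Phi(\{j\})$. In both cases it is at least $V(t)$.

**(b)** Consider any outcome that a group can produce on its own. Let $m$ minimise $Q$ among its training vectors, and let $k$ maximise $m_k$. Agent $k$ belongs to the group. Her loss is at least $m_k+Q(m)$, which is at least $V(t)$ by Lemma 5.

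**(c)** Let $k\in B$ and $s=|B|\ge2$. By concavity, the slope of the chord of $h$ over $[1/s,1]$ is at least its slope $\Delta^*$ over $[1/2,1]$. Therefore

$$\Phi(B)\le h(1/s)+t_k+(1-1/s)\Delta<C+t_k. \tag{5}$$

Define the *switch* of agent $k$ as follows: she joins, keeps her report (none if she was out or had none), and marks *use*. This changes the pool from $A$ to $A\cup\{k\}$. By (5), her loss is then at most $C+t_k$, and strictly less if $A\not\subseteq\{k\}$. This proves the dominance claim.

Now consider an equilibrium in which some agent $j$ stays out with positive probability. Her equilibrium loss is $C+t_j$. Her switch is not profitable, so $A\subseteq\{j\}$ almost surely.

Take any $k\ne j$. When $A=\emptyset$, her switch does not increase her loss. When $A=\{j\}$, it changes her loss from $C+t_j$ or $C+t_k$ to $\Phi(\{j,k\})$, which is strictly smaller by (5). Hence $A=\emptyset$ almost surely. Joining then costs one more than staying out, so nobody joins.

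**(d)** Every loss is at least $t_{(1)}$. If only the optimal pool draws samples and everybody receives its model, all losses are at most $V(t)$. Hence

$$t_{(1)}\le\mathrm{FB}(t)\le V(t).$$

Taking the $s=\lceil J^{1-\rho}\rceil$ lowest types and using $\mu(1-\rho)=\rho$ gives

$$V(t)-t_{(1)}\le\frac\nu\mu s^{-\mu}+\frac{Ks}{J}=O(J^{-\rho}).$$

This proves the first claim.

Consider next a pure equilibrium in which everybody joins. Its pool $A$ is nonempty, since otherwise leaving would be profitable. Let $s=|A|$, and let $\tau$ be the mean type in $A$. The tangent bound for the concave function $h$ at $1/s$ gives

$$\Phi(A\cup\{k\})-\Phi(A)\le\frac{t_k-\tau-b_s}{s+1}\qquad(k\notin A),$$

$$\Phi(A\setminus\{k\})-\Phi(A)\le\frac{\tau+b_s-t_k}{s-1}\qquad(k\in A,\ s\ge2).$$

Agent $k$ can make these changes by altering only her mark. Therefore

$$t_k\le\tau+b_s\quad(k\in A),\qquad t_k\ge\tau+b_s\quad(k\notin A), \tag{6}$$

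where the first inequality is trivial if $s=1$. Note also that $n_0s^{-\mu}\le b_s\le\nu s^{-\mu}$.

If $s<J$, then (6) gives

$$\frac{Ks}{J}\ge t_{(s+1)}-t_{(1)}\ge b_s\ge n_0s^{-\mu}.$$

So $s\ge\min\{J,(n_0J/K)^{1-\rho}\}$ in all cases, and $h(1/s)=O(J^{-\rho})$.

Put $x=\tau-t_{(1)}\le K$. By the spacing condition, at least $xJ/(2K)$ agents have type at most $t_{(1)}+x/2$. By (6), they all lie in $A$. Thus

$$\frac{x^2J}{4K}\le\sum_{k\in A}(\tau-t_k)_+=\sum_{k\in A}(t_k-\tau)_+\le sb_s\le\nu J^{1-\mu}.$$

It follows that $x\le2\sqrt{K\nu}\,J^{-\mu/2}$. Since $\rho>\mu/2$, we obtain $\Phi(A)-t_{(1)}=h(1/s)+x=O(J^{-\mu/2})$. ∎

## 5. Proof of Theorem 2

Write $v=v_J$, $p(x)=\psi(v-x)$ and $Z=\sum_jp(t_j)$. By (4) and independence,

$$\mathbb Ep(t_j)=\frac1J,\qquad \mathbb EZ=1,\qquad \operatorname{Var}Z\le J\,\mathbb E[p(t_1)^2]\le\psi(v). \tag{7}$$

Hence $\mathbb E\min(1,Z)=1-\frac12\mathbb E|Z-1|\ge1-\frac12\sqrt{\psi(v)}$. By Lemma 6, however the outcome depends on the types,

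$$\sum_j\mathbb E[p(t_j)\ell_j]\ge v\left(1-\tfrac12\sqrt{\psi(v)}\right). \tag{8}$$

### (a) The lower bound

Fix a Bayes–Nash equilibrium. Let $U_j(x)$ be the infimum of the expected losses that agent $j$ of type $x$ can obtain against the others' strategies. Then $0\le U_j\le C+\Delta$, and $\mathbb E[\ell_j\mid t_j]=U_j(t_j)$ almost surely.

For a fixed action of $j$, the joint law of the outcome and the other types does not depend on $t_j$. For a fixed outcome, $\ell_j$ is nondecreasing in $t_j$. So $U_j$ is an infimum of nondecreasing functions and is itself nondecreasing.

Since $p$ is nonincreasing, Chebyshev's association inequality gives

$$\mathbb E[p(t_j)\ell_j]=\mathbb E[p(t_j)U_j(t_j)]\le\mathbb Ep(t_j)\,\mathbb EU_j(t_j)=\frac1J\mathbb E\ell_j.$$

Sum over $j$ and apply (8).

### (b) A matching mechanism

Given reports $r$ from a nonempty set of members, let $W(r)$ be the unique number in $(\min r,\min r+C]$ with

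$$\sum_k\psi(W(r)-r_k)=1.$$

It exists because the sum is continuous and strictly increasing on that interval, tends to $0$ at its left end, and is at least $1$ at its right end. Define

$$A=\{k:r_k<W(r)\},\qquad N_k=h'\big(\psi(W(r)-r_k)\big)\quad(k\in A),\qquad b=\Big(\sum_{k\in A}\frac1{N_k}\Big)^{-1}.$$

The mechanism selects one $k\in A$ with probability $\pi_k=b/N_k$. She draws $N_k$ samples, and all members receive the model trained on them. The other agents in $A$ draw nothing. Members outside $A$ draw $b$ samples.

Every member draws $b$ samples in expectation. All members therefore have the same expected loss

$$\Lambda=b+\sum_{k\in A}\pi_k\big(f(N_k)+t_k\big).$$

Let $p_k^*=\psi(W(t)-t_k)$, computed from the true types of all $J$ agents. By (1), $f(N_k)+t_k\ge W(t)-p_k^*N_k$. Hence

$$\Lambda\ge W(t)+b\Big(1-\sum_{k\in A}p_k^*\Big)\ge W(t).$$

Both inequalities are equalities when everybody joins and reports truthfully. An outsider has loss $C+t_j\ge W(t)$. So truthful play is a strong ex post equilibrium, with expected loss $W(t)$ for every agent.

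It remains to bound $\mathbb EW(t)$. Fix $\varepsilon\in(0,1)$, and take $J$ large enough that $(1+\varepsilon)v\le C$. Since $t_k\ge0$ and $\psi$ is nondecreasing and convex with $\psi(0)=0$,

$$\psi\big((1+\varepsilon)v-t_k\big)\ge\psi\big((1+\varepsilon)(v-t_k)\big)\ge(1+\varepsilon)p(t_k).$$

Thus $W(t)\le(1+\varepsilon)v$ whenever $Z\ge1/(1+\varepsilon)$. Otherwise $|Z-1|\ge\varepsilon/2$, which by (7) has probability at most $4\psi(v)/\varepsilon^2$. Using (3),

$$\mathbb EW(t)\le(1+\varepsilon)v+\frac{4(C+\Delta)\psi(v)}{\varepsilon^2}=(1+\varepsilon+o(1))\,v .$$

Since $\varepsilon$ is arbitrary, this and (a) prove (b).

### (c) The deterministic mechanism

Take $A=\{k:p_k^*>0\}$. The $p_k^*$ sum to one, so

$$h(1/|A|)\le h\big(\max_kp_k^*\big)=W(t)-t_{(1)}.$$

Every type in $A$ is below $W(t)$. Hence $V(t)\le\Phi(A,t)\le2W(t)$, and (c) follows from (b).

### (d) Regular priors

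By Fubini's theorem and regularity,

$$\mathbb E\psi(v-t_1)=\int_0^v\psi'(v-x)F(x)\,dx\sim\lambda\int_0^v\psi(x)\,dx .$$

By (3), the last integral is asymptotic to $\rho(\mu/\nu)^{1/\mu}v^{1/\rho}$. So (4) gives

$$\lambda J\int_0^{v}\psi(x)\,dx\to1,\qquad v\sim\left(\frac\nu\mu\right)^{1-\rho}(\rho\lambda J)^{-\rho}. \tag{9}$$

We need a bound on order statistics. For each $\varepsilon>0$, regularity and bounded support give a constant $M_\varepsilon$ such that the quantile function satisfies

$$F^{-1}(u)\le(1+\varepsilon)u/\lambda+M_\varepsilon u^2\qquad(0<u<1).$$

The $k$-th smallest of $J$ independent uniform variables has mean at most $k/J$ and second moment at most $2k^2/J^2$. Hence, for any sequence $k_J=o(J)$,

$$\mathbb Et_{(k)}\le(1+o(1))\frac{k}{\lambda J}\qquad\text{uniformly for }k\le k_J. \tag{10}$$

Evaluate $\Phi$ on the $s=\lceil(2\nu\lambda J)^{1-\rho}\rceil$ lowest types. By (10),

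$$\mathbb EV\le\frac\nu\mu s^{-\mu}+(1+o(1))\frac{s}{2\lambda J}\sim\frac\nu\rho(2\nu\lambda J)^{-\rho}.$$

With $y=1+\mu$, the ratio of the last expression to $v$ tends to

$$\tfrac12(2y)^{1/y}\le\tfrac12e^{2/e}<1.044.$$

Finally we bound the first best. Let the $L=\lceil J^{1-\mu}\rceil$ lowest types draw $n_0$ samples each, and give everybody the resulting model. Then

$$\bar\ell\le\frac{Ln_0}J+f(Ln_0)+t_{(L)},$$

and the right side has expectation $O(J^{-\mu})$. For large $J$, all losses are at most $n_0+f(n_0)=C$ on the event $t_{(L)}\le f(n_0)/2$, so the participation constraints hold there. By (10) and Markov's inequality, the complementary event has probability $O(J^{-\mu})$. Since $\mathrm{FB}\le C+\Delta$ always,

$$\mathbb E\,\mathrm{FB}(t)=O(J^{-\mu})=o(v). \tag{11}$$

Together with $\mathrm{OPT}_J\sim v$ and (9), this gives the stated welfare gap. ∎

## 6. Proof of Theorem 3

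Fix an equilibrium and define $U_j$ as in Section 5. Put $R=1+(C+\Delta)/q$. We claim that

$$U_j(x)\le R\,U_j(y)\qquad\text{whenever }x\le y. \tag{12}$$

Take any strategy of type $y$. Let type $x$ follow it until the moment at which $y$ would submit to her first audit, and then take the outside option. Couple the two plays so that they agree until that moment.

If no audit of $j$ occurs, the outcomes agree and type $x$ loses no more than type $y$. Otherwise, let $d$ be the number of samples she drew before the audit. Type $x$ loses at most $d+C+\Delta\le R\max(d,q)$, while type $y$ loses at least $\max(d,q)$. Taking expectations and then the infimum over strategies proves (12).

The function $\widetilde U_j(x)=\inf_{y\ge x}U_j(y)$ is nondecreasing, and (12) gives $U_j/R\le\widetilde U_j\le U_j$. By the association inequality,

$$\mathbb E[p(t_j)\ell_j]\le R\,\mathbb E[p(t_j)\widetilde U_j(t_j)]\le\frac RJ\,\mathbb E\widetilde U_j(t_j)\le\frac RJ\,\mathbb E\ell_j .$$

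Summing over $j$ and applying (8) proves the inequality. The bound on the welfare gap follows from (9) and (11). ∎

## 7. Proof of Theorem 4

### (a) Leave-one-out training

Fix an integer $D\ge1$, and put $v=v_J$ and $L=\lfloor\lambda Jv/D\rfloor$. For $i=1,\dots,D$, define

$$p_i=\psi\left(\frac{D+1-i}{D}\,v\right),\qquad N_i=h'(p_i),\qquad b=\Big(\sum_{i=1}^D\frac L{N_i}\Big)^{-1},\qquad \pi_i=\frac{bL}{N_i}.$$

The $\pi_i$ sum to one, and none of these numbers depends on the reports. By (3) and (9), $L\asymp v^{-1/\mu}$ and $N_i\asymp v^{1-1/\mu}$. Hence

$$L\to\infty,\qquad L=o(J),\qquad N_i\to\infty,\qquad b\le N_i/L=O(v). \tag{13}$$

**The mechanism.** If fewer than $D(L+1)$ agents join, everybody receives her outside option. Otherwise:

1. Rank the members by increasing report, breaking ties by index. Block $i$ consists of ranks $(i-1)(L+1)+1,\dots,i(L+1)$.
2. Select block $i$ with probability $\pi_i$. Its members draw $N_i/L$ samples each. Members of the other blocks draw nothing, and members in no block draw $b$.
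3. To form the model of member $j$, delete $j$ from the ranking. Train on the samples of the $L$ agents who now occupy positions $(i-1)(L+1)+1,\dots,i(L+1)-1$.

Deleting $j$ lowers each other rank by zero or one. The $L$ agents in step 3 therefore belong to block $i$, and they supply $N_i$ samples in total.

**Incentives.** Fix all types and the actions of the agents other than $j$. If the quorum fails even when $j$ joins, all her actions give her outside loss.

Otherwise, on joining she draws $b$ samples in expectation, whatever she reports. For each $i$, her training vector is also independent of her report. So all reports give the same expected loss. By (13), her realised loss is at most

$$\max_i\big(N_i/L+f(N_i)\big)+\Delta=\Delta+o(1),$$

which is below $C$ for large $J$. This proves both dominance and the claim about realised losses.

**Welfare.** Under truthful play, when block $i$ is selected, every training sample has type at most $t_{(i(L+1))}$. Using $f(N_i)=h(p_i)-p_iN_i$ and (10),

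$$\mathbb E\bar\ell\le b+\sum_i\pi_i\big(f(N_i)+\mathbb Et_{(i(L+1))}\big)\le b\Big(1-L\sum_ip_i\Big)+\Big(1+\frac1D+o(1)\Big)v .$$

Monotonicity of $\psi$ and (9) give

$$L\sum_ip_i\ge\frac{LD}{v}\int_0^v\psi(x)\,dx\to1.$$

Since $b=O(v)$, we obtain $\mathbb E\bar\ell\le(1+1/D+o(1))v$. Letting $D$ grow sufficiently slowly with $J$, and using Theorem 2(a), proves (a).

### (b) Necessity

At an action profile $z$, the expected loss of agent $j$ has the form $e_j(z)+\langle w^j(z),t\rangle$. Here $e_j(z)\ge0$, and $w^j(z)=\mathbb E[m^j/|m^j|]$ is a probability vector. When $j$ plays an action of her dominant strategy, $e_j(z)$ is finite, because she could stay out.

Fix the others' actions and two types $x,y$ with $|x-y|<\Delta$. Let $e$ and $d$ be the values of $e_j$ and $w^j$ at $\sigma_j(x)$ minus their values at $\sigma_j(y)$. Dominance gives, for all $t_{-j},t'_{-j}\in[0,\Delta]^{J-1}$,

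$$e+d_jx+\sum_{k\ne j}d_kt_k\ \le\ 0\ \le\ e+d_jy+\sum_{k\ne j}d_kt'_k. \tag{14}$$

Choose $t_{-j}$ to maximise the left side and $t'_{-j}$ to minimise the right side. Since $\sum_kd_k=0$,

$$\Delta\sum_{k\ne j}|d_k|\le d_j(y-x)\le|x-y|\sum_{k\ne j}|d_k|.$$

Thus $d=0$, and then $e=0$ by (14). Passing through the type $\Delta/2$ extends this to all pairs $x,y$. So neither $e_j$ nor $w^j$ depends on which type's action $j$ plays, which proves indifference.

If all agents share a model under the dominant profile, the common weight vector does not depend on any agent's type. It is therefore a constant $w$, and $\mathbb E\ell_j\ge\mathbb E\langle w,t\rangle=\mathbb Et_1$.

Finally, let $\Delta>C$ and fix any actions of the others. Compare $\sigma_j(0)$ with staying out when $t_j=0$ and every other true type is $\Delta$. Dominance gives $(1-w^j_j)\Delta\le C$. The same weight $w^j_j$ applies to every type of $j$, so her expected loss is always at least $(1-C/\Delta)t_j$. Taking expectations completes the proof. ∎

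## 8. Scope

The truthful strategies and the lower bounds assume that each agent knows her own type. The verification mechanism of [1] does not need this knowledge, and neither does the dominance of participation in Theorem 1(c). The mechanism of Theorem 2(b) is individually rational only in expectation over its lottery, whereas Theorems 1(a) and 4(a) give individual rationality for realised outcomes. The mechanism of Theorem 4(a) depends on $F$. As in [1], all agents have the same ratio $a/c$, and we do not determine the optimal welfare when these ratios differ.

## References

1. A. Capitaine, E. Boursier, A. Scheid, E. Moulines, M. I. Jordan, E.-M. El-Mhamdi, A. Durmus. Unravelling in collaborative learning. NeurIPS 2024. arXiv:2407.14332.
2. S. P. Karimireddy, W. Guo, M. I. Jordan. Mechanisms that incentivize data sharing in federated learning. arXiv:2207.04557.
3. A. Clinton, Y. Chen, X. Zhu, K. Kandasamy. Collaborative mean estimation among heterogeneous strategic agents: individual rationality, fairness, and truthful contribution. arXiv:2407.15881.
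4. R. Hakim, C. Papadimitriou, M. Yannakakis. Fair data-exchange mechanisms. arXiv:2602.11417.
5. L. Alkarmi, P.-Y. Chen, M. Liu. Understanding federated learning through the lens of mechanism design: the role of data heterogeneity. arXiv:2608.00364.
6. Y. Hu, M. J. Wainwright, S. Bates. Buying data of unknown quality: statistical information procurement auctions. arXiv:2604.08821.
7. J. Song, P. Kulkarni, P. Shahkar, B. Ray Chaudhury. On the existence and complexity of core-stable data exchanges. arXiv:2509.16450.
8. S. Goldlücke, T. Tröger. The multiple-volunteers principle. *Journal of Economic Theory*, 2026.
9. T. Groves. Incentives in teams. *Econometrica* 41, 1973.
10. J. D. Hartline, T. Roughgarden. Optimal mechanism design and money burning. STOC 2008. arXiv:0804.2097.
11. H. Moulin. Egalitarian-equivalent cost sharing of a public good. *Econometrica* 55, 1987.
12. S. R. Williams, R. Radner. Informational externalities and the scope of efficient dominant strategy mechanisms. Discussion paper, Northwestern University, 1988.
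13. N. Alon, F. Fischer, A. D. Procaccia, M. Tennenholtz. Sum of us: strategyproof selection from the selectors. TARK 2011.
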